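\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\rn}{\sqrt n}

\title{The Exact Gap Between Ticket and Standard Queues\\ in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ticket queue keeps counting a customer who has walked away until that customer's number is called. A standard queue stops counting at once. Jennings and Pender showed that in heavy traffic, with service rate $n$, the two queue lengths differ by $o(\rn)$.

Under the same assumptions we find the difference itself. Of the order $n$ customers who arrive in a bounded period, only a tight number meet different fates in the two systems. The workload gap, measured in mean service times, converges without scaling to an explicit jump process driven by the regulated Ornstein--Uhlenbeck process. The queue length gap has an explicit limit law at each time. Its running maximum is $o(\log n)$, and no better bound holds in general. When the patience distributions are also smooth near zero, we obtain closed forms for the limiting steady state differences in queue length, delay, balking, reneging and throughput.
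\end{abstract}

\section{Introduction}

Pharmacies, bakeries and government offices often replace the physical line by numbered tickets. A newcomer judges the wait from the difference between the next ticket and the number on display, and leaves if it looks too long. Some customers take a ticket and give up later. Their tickets stay in the count, so the newcomer sees a longer queue than a physical line would show.

This affects the system in opposite ways. Abandoned tickets cause extra balking. Extra balking relieves the server, which shortens the line and reduces reneging. How large is the net effect? How many customers does the choice of system affect, and how much throughput is lost?

Xu, Gao and Ou \cite{XGO} studied a Markovian ticket queue and found that it can lose noticeably more customers than a physical queue. Later work treats customer behavior \cite{KGX}, strategic customers \cite{HAY} and staffing \cite{XXYZ}. The closest work to ours is that of Jennings and Pender \cite{JP}. They drive both systems by the same generally distributed primitives and prove that the diffusion-scaled processes converge together to one regulated Ornstein--Uhlenbeck (ROU) process, the type of limit found in \cite{WG}. Their theorem bounds the queue length gap by $o(\rn)$. They also give a heuristic for the number of abandoned tickets, and their simulations show a small persistent gap that the theorem cannot detect. We know of no sharper comparison in this regime.

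We show that the gap is of order one, and we identify its limit. Like \cite{JP}, we assume only two moments and the existence of derivatives of the balking and reneging distributions at zero. These distributions may have atoms arbitrarily close to zero, so the proof has to control how often the queue visits individual levels. We do this with discrete versions of Tanaka's formula and a coupling of random walks of the classical kind \cite{Lind}. The limiting gap is reset whenever the ROU process hits zero, a feature familiar from derivative processes of reflected diffusions \cite{DG,LR}.

We then pass to steady state. For a single queue with abandonment, first order steady state approximations are justified in \cite{HG,LWY}. The differences considered here are smaller than the first order terms by a factor $\rn$.

Section \ref{sec:model} describes the model. Section \ref{sec:main} states the results, Theorems \ref{thm:main} and \ref{thm:steady}, and Section \ref{sec:approx} interprets them. Section \ref{sec:proof} contains the proofs, with the longer estimates left to the Appendix. A numerical comparison and conclusions follow.

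\subsection{Notation}
The index $\alpha\in\{S,T\}$ refers to the standard or the ticket queue. We write $x^\pm=\max(\pm x,0)$, and $|J|$ for the length of an interval $J$. The interval $[x,y)$ is empty if $y\le x$. A number $y$ \emph{separates} $x$ and $x'$ if $x\wedge x'<y\le x\vee x'$. Positive constants $c$ do not depend on $n$ and may change from line to line. We abbreviate ``with probability tending to one'' to w.h.p. For $\psi:\R\to\R$ let
\[
\|\psi\|=\sum_{k\in\mathbb Z}\ \sup_{k\le x<k+1}|\psi(x)| .
\]
Translation changes this norm by a factor of at most two. If $\psi(x)=\Prob(x\in J)$ for a random interval $J$, then $\|\psi\|\le \E|J|+2$.

\section{The model}\label{sec:model}

We use the model of \cite{JP}. We index the systems by their service rate $n$ and take the mean service time as the unit of time. Time $t$ in \cite{JP} is thus time $nt$ here.

\subsection{Random variables}
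Let $(u_i)$, $(v_i)$, $(b_i)$, $(d_i)$ be independent i.i.d.\ sequences of positive random variables, with generic members $u,v,b,d$. Both $u$ and $v$ have mean one and finite variance. We exclude the deterministic case by assuming $\sigma^2=\operatorname{Var}u+\operatorname{Var}v>0$. The distribution functions $F_b$ and $F_d$ are differentiable at zero, and
\[
f=F_b'(0),\qquad g=F_d'(0),\qquad \theta=f+g>0 .
\]
The traffic intensity satisfies $\rn(\rho_n-1)\to\beta\in\R$. Customer $i\ge1$ arrives at $t_i=a_1+\dots+a_i$, where $a_i=u_i/\rho_n$, with service time $v_i$, balking threshold $nb_i$ and deadline $nd_i$.

\subsection{Initial conditions}
Both systems start with the same $Q(0)$ customers, who have indices $i\le0$, arrive at $t_i=0$ and do not balk. Their service times are i.i.d.\ copies of $v$. Their residual deadlines $nd_i$ satisfy $\Prob(d_i\le h)\le ch$ for small $h$. The number $Q(0)$, these service times, these deadlines and the four sequences above are mutually independent. With $V(0)$ the initial workload, we assume $(Q(0),V(0))/\rn\Rightarrow(X(0),X(0))$.

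\subsection{The queueing processes}
Let $Q_\alpha(s)$ be the displayed queue length and $V_\alpha(s)$ the workload. Customer $i$ finds the values $Q_i^\alpha=Q_\alpha(t_i-)$ and $V_i^\alpha=V_\alpha(t_i-)$. The customer's \emph{fate} is to balk if $nb_i\le Q_i^\alpha$, otherwise to renege if $nd_i\le V_i^\alpha$, and otherwise to be served. If $\chi_i^\alpha$ indicates service, then
\[
V_{i+1}^\alpha=(V_i^\alpha+\chi_i^\alpha v_i-a_{i+1})^+,\qquad Q_\alpha(s)=\#\{j:t_j\le s<e_j^\alpha\}.
\]
The exit time $e_j^\alpha$ is $t_j$ for a balking customer and $t_j+V_j^\alpha+v_j$ for a served customer. For a reneging customer,
\[
e_j^S=t_j+nd_j,\qquad e_j^T=t_j+V_j^T .
\]
This is the only difference between the systems. Customer $j<i$ is counted in $Q_i^\alpha$ when $e_j^\alpha\ge t_i$, so
\begin{equation}\label{eq:Qk}
Q_i^\alpha\ge k\quad\Longrightarrow\quad t_{i-k}+V_{i-k}^\alpha+v_{i-k}\ge t_i .
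\end{equation}

Call a customer \emph{discordant} if the two fates differ, and \emph{concordant} otherwise. Put
\[
\xi_i=\chi_i^S-\chi_i^T,\qquad D_i=V_i^S-V_i^T,\qquad \Delta_i=Q_i^T-Q_i^S .
\]
The process $V_S-V_T$ jumps by $\xi_iv_i$ at $t_i$. It moves toward zero at unit rate while exactly one server is idle, and is otherwise constant.

\section{Comparing the two queues}\label{sec:main}

Define $X^n(t)=V_S(nt)/\rn$ and the unscaled quantities
\[
D^n(t)=V_S(nt)-V_T(nt),\qquad \Delta^n(t)=Q_T(nt)-Q_S(nt),\qquad
\Pi^n=\sum_{i\text{ discordant}}\delta_{(t_i/n,\ \xi_iv_i)} .
\]
Let $C^n(t)$ count the discordant arrivals up to time $nt$. Let $G^n(t)$ count the abandoned tickets that are still unresolved at time $nt$. The ROU process $X\ge0$ and its regulator $Y$ satisfy
\[
dX=(\beta-\theta X)\,dt+\sigma\,dB+dY ,
\]
where $B$ is a standard Brownian motion.

\begin{theorem}[Jennings and Pender \cite{JP}]\label{thm:JP}
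Let $I_\alpha$ be the cumulative idle time. Jointly for $\alpha=S,T$, the processes $(Q_\alpha,V_\alpha,I_\alpha)(n\,\cdot)/\rn$ converge weakly to the same limit $(X,X,Y)$.
\end{theorem}

\subsection{A second order limit theorem}
Let $G_x$ be Poisson with mean $gx^2/2$, and let $\Gamma_x$ be a sum of $G_x$ independent copies of $v$. Set
\begin{equation}\label{eq:rates}
r^+(x,z)=f\,\E(\Gamma_x-z)^++gz^-,\qquad r^-(x,z)=f\,\E(\Gamma_x-z)^-+gz^+ .
\end{equation}
Given the path of $X$, define $D$ as follows. It starts at zero. At rate $r^\pm(X(t),D(t-))$ it jumps by $\pm$ an independent copy of $v$. It is reset to zero whenever $X$ is zero. The rates grow at most linearly in $|z|$, so there is no explosion. Let $\Pi$ record the times and signed sizes of the jumps, excluding resets. If $t_*$ is the last zero of $X$ up to time $t$, or $0$ if there is none, then
\begin{equation}\label{eq:D}
D(t)=\int_{[t_*,t]\times\R}z\,\Pi(ds,dz).
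\end{equation}
Finally, take a stationary renewal process on $\R$ with spacings distributed as $v$. Let $N(z)$ be its number of points in $(0,z]$ if $z\ge0$, and minus its number of points in $(z,0]$ if $z<0$.

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:model}, the following hold for every $t>0$.
\begin{enumerate}
\item[(a)] $(X^n,\Pi^n,D^n)\Rightarrow(X,\Pi,D)$. The topology is that of weak convergence on bounded time intervals for $\Pi^n$, and Skorokhod's $M_1$ for $D^n$. In particular, $C^n(t)$ and $\sup_{s\le t}|D^n(s)|$ are tight, and
\[
\Prob(C^n(t)=0)\to\E\exp\Big(-\frac{fg}{2}\int_0^tX(s)^2\,ds\Big).
\]
\item[(b)] $(X^n,D^n,G^n,\Delta^n)(t)\Rightarrow\big(X(t),\,D(t),\,G_{X(t)},\,G_{X(t)}-N(D(t))\big)$, where the family $(G_x)$, the process $N$ and the pair $(X,D)$ are independent.
\item[(c)] Let $\Delta^n_*=\sup_{s\le t}|\Delta^n(s)|$. Then $\Delta^n_*/\log n\to0$ in probability. If $g>0$ and $\Prob(v\le x)=O(x^a)$ as $x\downarrow0$ for some $a>0$, then for each $\epsilon>0$, w.h.p.,
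\[
\frac12-\epsilon\ \le\ \frac{\log\log n}{\log n}\,\Delta^n_*\ \le\ \frac12+\frac1a+\epsilon .
\]
If $fg>0$, then for every sequence $\epsilon_n\to0$ there is a bounded service distribution for which $\liminf_n\Prob(\Delta^n_*\ge\epsilon_n\log n)>0$.
\end{enumerate}
\end{theorem}

For lognormal or deterministic service times $a$ is arbitrary, so the ratio in (c) converges to $1/2$ when $g>0$.

Let $(X_\infty,D_\infty)$ have the stationary law obtained by applying the construction above to a stationary ROU process on $\R$. The density of $X_\infty$ is $\varpi(x)\propto\exp((2\beta x-\theta x^2)/\sigma^2)$, $x\ge0$. With $m_k=\E X_\infty^k$, define
\[
\gamma=\frac{g\,m_2}{2},\qquad \kappa=\frac{fg\,\varpi(0)\,m_3}{6},\qquad \delta=\frac{f\gamma-\kappa}{\theta}.
\]
In the $n$th system, let $\bar Q_\alpha$ and $\bar G$ be the long run time averages of the queue length and of the number of unresolved abandoned tickets. Let $\bar V_\alpha$ be the long run average of $V_i^\alpha$. Let $P^b_\alpha$ and $P^r_\alpha$ be the long run fractions of customers who balk and who renege.

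\begin{theorem}\label{thm:steady}
Suppose $g>0$. For large $n$ the pair of systems has a steady state, and in steady state $(V_i^S/\rn,D_i)\Rightarrow(X_\infty,D_\infty)$. If $F_b$ and $F_d$ are also continuously differentiable on some interval $[0,h_0]$, then
\begin{gather*}
\bar G\to\gamma,\qquad \bar Q_T-\bar Q_S\to\gamma-\delta,\qquad \bar V_S-\bar V_T\to\delta,\\
n(P^b_T-P^b_S)\to f(\gamma-\delta),\qquad n(P^r_T-P^r_S)\to-g\delta .
\end{gather*}
The last two limits add up to $\kappa$.
\end{theorem}

\subsection{Preliminaries}
Besides Theorem \ref{thm:JP} and standard renewal and regenerative theory \cite{Asm}, we use the following facts.
\begin{enumerate}
\item[(P1)] The map taking a path $x$ to the regulated solution of $z=x-\theta\int z+y$ is Lipschitz in the uniform norm on bounded intervals \cite{RW}.
\item[(P2)] Consider a marked point process in the filtration generated by an initial $\sigma$-field and its own past. Its compensator determines its conditional law given the initial $\sigma$-field \cite{Jac}.
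\item[(P3)] The support of $dY$ is almost surely the zero set of $X$. This holds for reflected Brownian motion, and hence for $X$ by Girsanov's theorem.
\end{enumerate}

\section{Approximations and interpretations}\label{sec:approx}

For a system with arrival rate $\lambda$ and service rate $\mu$, take $n=\mu$ and $\beta=(\lambda-\mu)/\sqrt\mu$.

\subsection{Abandoned tickets and the queue length}
When the queue length is $Q$, the number of unresolved abandoned tickets is approximately Poisson with mean $gQ^2/(2\mu)$. This mean was proposed heuristically in \cite{JP}. The ticket queue is longer on average by $\gamma-\delta=(g\gamma+\kappa)/\theta>0$. Of the $\gamma$ abandoned tickets, $\delta$ are offset by the extra balking they cause.

\subsection{Delay and throughput}
In the original time units, the ticket queue shortens the mean offered wait by about $\delta/\mu$ and serves about $\kappa$ fewer customers per unit time. The loss $\kappa$ does not grow with the size of the system. At $\beta=0$,
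\[
\gamma=\frac{g\sigma^2}{4\theta},\qquad \kappa=\frac{fg\sigma^2}{3\pi\theta}.
\]

\subsection{Interpretation}
Suppose the workload gap is $z$. The abandoned tickets inflate the display by a number of customers whose work would total $\Gamma_x$. An arrival therefore perceives the ticket queue as heavier by $\Gamma_x-z$, while its true wait is shorter by $z$. Balking responds to the first quantity and reneging to the second. These are the two terms in \eqref{eq:rates}. Their net drift is
\begin{equation}\label{eq:drift}
r^+(x,z)-r^-(x,z)=fgx^2/2-\theta z .
\end{equation}

\section{Proof of the main results}\label{sec:proof}

Write $V_i=V_i^S$ and $V_i^*=\max_\alpha (V_i^\alpha\vee Q_i^\alpha)$. Let $\F_i$ be generated by the initial data, $u_1,\dots,u_i$ and $(v_j,b_j,d_j)_{j<i}$. Define
\[
p_i=\Prob(i\text{ is discordant}\mid\F_i),\qquad p_i^\pm=\Prob(\xi_i=\pm1\mid\F_i),\qquad
M_i=1+\sum_{j<i,\ j\text{ discordant}}(1+v_j).
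\]
Then $|D_j|\le M_i$ for $j\le i$. Since $t_{\lfloor ns\rfloor}/n\to s$ locally uniformly, we may work with customers $i\le nt$, for arbitrary $t$, in place of times up to $nt$.

\subsection{Localization and occupation times}
Fix $t$ and $K\ge1$, and let $n^{2/5}\le w_n=o(\rn)$. Let $\tau$ be the first $i\ge1$ at which one of the following occurs:
\begin{itemize}
\item $i>nt$, or $V_i^*>K\rn$;
\item two of the numbers $V_j^\alpha,Q_j^\alpha$, with $\alpha\in\{S,T\}$ and $1\vee(i-n^{2/3})\le j\le i$, differ by more than $w_n$;
\item $|t_i-t_j-(i-j)|>w_n$ for some $j$ in that range.
\end{itemize}
By Theorem \ref{thm:JP} and Donsker's theorem, we can choose $w_n$ so that $\lim_K\limsup_n\Prob(\tau\le nt)=0$. Constants may now depend on $t$ and $K$.

Call $j$ \emph{marked} if $nb_j\wedge nd_j\le K\rn$. This has probability $O(n^{-1/2})$. An unmarked customer $j<\tau$ is served in both systems. Differentiability at zero gives, uniformly for $0\le y\le A\rn$ and any fixed $A$,
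\begin{equation}\label{eq:diff}
F_b(y/n)=fy/n+o(n^{-1/2}),\qquad F_d(y/n)=gy/n+o(n^{-1/2}).
\end{equation}
In particular, intervals of length $O(w_n)$ in this range have probability $o(n^{-1/2})$ for $nb$ and $nd$. A customer $i$ is discordant only if $nb_i$ separates the $Q_i^\alpha$ or $nd_i$ separates the $V_i^\alpha$. Hence
\begin{equation}\label{eq:psmall}
p_i=o(n^{-1/2})\quad\text{uniformly on }\{i<\tau\}.
\end{equation}
Let $\zeta_i=\chi_i^Sv_i-a_{i+1}$. On $\{i<\tau\}$ we have $|\E[\zeta_i\mid\F_i]|\le c/\rn$ and $\E[\zeta_i^2\mid\F_i]=\sigma^2+o(1)$.

\begin{lemma}[Occupation bound]\label{lem:occ}
For a stopping time $\nu$, an integer $1\le m\le nt+1$ and a Borel function $\psi$,
\[
\E\Big[\sum_{\nu\le i<(\nu+m)\wedge\tau}|\psi(V_i)|\ \Big|\ \F_\nu\Big]\le c\sqrt m\,\|\psi\| .
\]
\end{lemma}
\begin{proof}
Choose $h>0$ with $\Prob(v-u>2h)>0$. It suffices to treat $\psi=1_{[y-h,y]}$ with $y\ge0$. We have
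\[
(V_{i+1}-y)^+-(V_i-y)^+\ \ge\ 1(V_i>y)\zeta_i+\psi(V_i)(\zeta_i-h)^+,
\]
and $\E[(\zeta_i-h)^+\mid\F_i]$ is bounded away from zero on $\{i<\tau\}$. Sum over $i$. The left side telescopes to at most twice the largest absolute partial sum of the $\zeta_i$. By Doob's inequality this has conditional mean at most $c\sqrt m+cm/\rn\le c\sqrt m$. The first term on the right contributes at least $-cm/\rn$.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\psi_n$ be Borel functions vanishing on $(-\infty,0)$. Suppose that
\begin{enumerate}
\item[(i)] $\|\psi_n\|=O(n^{-1/2})$;
\item[(ii)] $\|\psi_n(\cdot+h)-\psi_n\|=o(n^{-1/2})$ for each $h\in\R$;
\item[(iii)] $\sup_x|\int_0^x\psi_n|=o(n^{-1/2})$.
\end{enumerate}
Then $\max_{m\le\tau}|\sum_{1\le i<m}\psi_n(V_i)|\to0$ in probability.
\end{lemma}
\begin{proof}
Let $\phi(x)=\int_0^x\int_0^y\psi_n$. By (iii), $\phi$ has Lipschitz constant $o(n^{-1/2})$. So $\phi(V_{m\wedge\tau})-\phi(V_1)$ and its martingale part both tend to zero in probability, uniformly in $m$. Since $\phi(V_{i+1})=\phi(V_i+\zeta_i)$, the compensator has increments
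\[
\phi'(V_i)\E[\zeta_i\mid\F_i]+\tfrac12\psi_n(V_i)\E[\zeta_i^2\mid\F_i]
+\E\Big[\zeta_i^2\int_0^1(1-r)\big(\psi_n(V_i+r\zeta_i)-\psi_n(V_i)\big)dr\ \Big|\ \F_i\Big].
\]
The first term is $o(1/n)$. Put $\bar\zeta=v+2u$, which dominates $|\zeta_i|$ in law, conditionally on $\F_i$. By Lemma \ref{lem:occ}, the absolute values of the third terms have expected sum at most
\[
c\rn\ \E\Big[\bar\zeta\int_{-\bar\zeta}^{\bar\zeta}\|\psi_n(\cdot+h)-\psi_n\|\,dh\Big].
\]
This tends to zero by (i), (ii) and dominated convergence. Hence the partial sums of the second terms tend to zero. They are sums of $(\sigma^2/2+o(1))\psi_n(V_i)$, and $\E\sum_{i<\tau}|\psi_n(V_i)|=O(1)$.
\end{proof}

\subsection{Discordant customers are rare}

\begin{proposition}\label{prop:tight}
Let $\nu$ and $m$ be as in Lemma \ref{lem:occ}, let $M\ge1$ be $\F_\nu$-measurable, and let $0<\eta\le K$. Then
\begin{equation}\label{eq:key}
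\E\Big[\sum_{\nu\le i<(\nu+m)\wedge\tau}p_i\,1(M_i\le M,\ V_i^*\le\eta\rn)\ \Big|\ \F_\nu\Big]\le c\,\eta M\sqrt{m/n}+o(1),
\end{equation}
where $c$ and the $o(1)$ term do not depend on $\nu,m,M,\eta$. Moreover, $M_\tau$ is tight.
\end{proposition}
\begin{proof}
Both $nb$ and $nd$ give mass at most $c\eta/\rn$ to $(0,\eta\rn]$. If $y$ separates the $V_i^\alpha$, then $|V_i-y|\le M$. So Lemma \ref{lem:occ} handles reneging.

For balking, discard those $i$ for which $[\nu,i)$ contains fewer than $K\rn$ unmarked customers. Their number has conditional mean $O(\rn)$, so by \eqref{eq:psmall} they contribute $o(1)$. For the others, suppose that $y\le\eta\rn$ separates the $Q_i^\alpha$. Put $k=\lceil y\rceil$, and let $j=i-k-r\ge\nu$ be the $k$th last unmarked customer before $i$. Then $r$ is negative binomial with bounded mean.

Customer $j$ has left the shorter queue by time $t_i$, and \eqref{eq:Qk} applies to the longer one. Therefore
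\[
t_i-t_{i-k}-\sum_{l=j}^{i-k}v_l-M\ \le\ V_j\ \le\ t_i-t_j+M .
\]
For fixed $r$, this interval has mean length at most $2M+3r+1$. Given $\F_j$, it depends only on interarrival and service times not yet revealed, while the event that determines $r$ depends only on the marks of $j,\dots,i-1$. Apply Lemma \ref{lem:occ} to the sum over $j$ and average over $r$. The expected number of such $i$ is at most $cM\sqrt m$. Integrating over $y$ proves \eqref{eq:key}.

For tightness take $\eta=K$ and a small $\epsilon>0$. Let $\nu_0=1$ and $\bar M_r=M_{\nu_r\wedge\tau}$. Let $\nu_{r+1}$ be the first $i>\nu_r$ with $M_{i\wedge\tau}>2\bar M_r$ or $i\ge\nu_r+\epsilon n$. Since $\E[M_{i+1}-M_i\mid\F_i]=2p_i$, \eqref{eq:key} gives
\[
\E[\bar M_{r+1}-\bar M_r\mid\F_{\nu_r}]\le\bar M_r/2
\]
for small $\epsilon$ and large $n$. Thus $\E\bar M_r\le(3/2)^r$, and each stage ends without a doubling with conditional probability at least $1/2$. More than $t/\epsilon$ such stages carry $\nu_r$ beyond $\tau$. So $\Prob(\nu_r<\tau)\to0$ as $r\to\infty$, uniformly in large $n$.
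\end{proof}

Let $H$ be the closed subgroup of $\R$ generated by the support of $v$. It is either $\R$ or a lattice.

\begin{lemma}[Resets]\label{lem:reset}
The sequence $(X^n,\Pi^n)$ is tight. In every limit point $(X,\Pi)$, the atoms of $\Pi$ have distinct positive times, none of which is a zero of $X$. Along the corresponding subsequence $D^n\Rightarrow D$ jointly, with $D$ given by \eqref{eq:D}. For each $\eta>0$, w.h.p.\ the set $\{i\le nt:V_i>\eta\rn\}$ is covered by a tight number of disjoint index intervals, on each of which $D_i$ is a constant belonging to $H$.
\end{lemma}
\begin{proof}
Tightness follows from Proposition \ref{prop:tight}. The assertions about the atoms follow from \eqref{eq:key}. For distinct positive times, use $m=\lceil\epsilon n\rceil$, with $\nu=1$ or with $\nu$ the successor of a discordant customer, and let $\epsilon\to0$. For the zeros, let $\eta\to0$.

Pass to a Skorokhod representation in which the scaled idle times also converge. On a bounded horizon, the total time during which exactly one server is idle is at most $\sum|\xi_i|v_i$, which stays bounded. Consider a gap between successive atom times that contains a zero of $X$, and let $s$ be its first zero. By (P3), the standard server idles for a time of order $\rn$ in each neighborhood of $s$. So for large $n$ both systems are empty at some moment in that neighborhood.

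It follows that $D^n$ moves monotonically to zero near $s$ and stays there until the next discordant arrival. Outside these finitely many neighborhoods, $D^n$ is the sum of the marks $\xi_iv_i\in H$ since the last reset. This proves the $M_1$ convergence and the last assertion. The latter holds along the full sequence because the subsequence was arbitrary.
\end{proof}

\subsection{Averaging the discordance rate}
The next result is the main step. It is proved in the Appendix.

\begin{proposition}\label{prop:avg}
In probability, $\sum_{i\le nt}(p_i-p_i^+-p_i^-)\to0$ and
\[
\max_{m\le nt}\Big|\sum_{i=1}^m\Big(p_i^\pm-\frac1n\,r^\pm(V_i/\rn,D_i)\Big)\Big|\to0 .
\]
\end{proposition}

\subsection{Convergence to the jump process}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Before $\tau$, the lost work $(1-\chi_i^S)v_i$ has conditional mean $\theta V_i/n+o(n^{-1/2})$ and conditional second moment $O(n^{-1/2})$. Its scaled cumulative sum therefore differs from $\theta\int X^n$ by a vanishing amount. By (P1), $X^n$ is asymptotically equal to a functional of the initial data and the sequences $(u_i)$ and $(v_i)$.

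Let $\mathcal G_i$ be generated by $\F_i$ and these two entire sequences. For bounded continuous $\phi$, the variables
\[
1(i\text{ discordant})\,\phi(\xi_iv_i)-p_i^+\phi(v_i)-p_i^-\phi(-v_i)-(p_i-p_i^+-p_i^-)\phi(0)
\]
are martingale differences for $(\mathcal G_i)$. In the terms $p_i^\pm\phi(\pm v_i)$ we may replace $\phi(\pm v_i)$ by its mean. Indeed, the error is an $(\F_i)$-martingale whose quadratic variation is at most $c\sum p_i^2$, and this tends to zero by \eqref{eq:psmall} and Proposition \ref{prop:tight}. By Proposition \ref{prop:avg} and Lemma \ref{lem:reset}, along a convergent subsequence the compensator tends to
\[
\int_0^t\big[r^+(X(s),D(s))\,\E\phi(v)+r^-(X(s),D(s))\,\E\phi(-v)\big]\,ds .
\]
Stop when $s+\sum_{t_i\le ns}p_i$ first exceeds a constant. These stopping times converge, and the stopped martingales are bounded in $L^2$. So the martingale property passes to the limit, in the filtration generated by the whole path of $X$ and the past of $\Pi$. By (P2), the limit has the stated law. The formula for $\Prob(C^n(t)=0)$ follows from $r^+(x,0)=fgx^2/2$ and $r^-(x,0)=0$.
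\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $m$ be the first customer to arrive after $nt-2K\rn$, and put $y=V_m$, $z=D_m$. Almost surely $X(t)>0$ and $\Pi$ has no atom at $t$. By part (a), Lemma \ref{lem:reset} and \eqref{eq:diff}, the following hold outside an event whose probability is small when $K$ is large, $\eta$ is small and $n\to\infty$:
\begin{itemize}
\item $\eta\rn<y\le K\rn$ and $z\in H$, and all customers before $m$ have left by time $nt$;
\item on $[t_m,nt]$ no server idles, no arrival is discordant, and all $V_j^\alpha,Q_j^\alpha$ are within $w_n$ of $y$;
\item no arrival $j$ in that period has $nb_j$ or $nd_j$ within $w_n$ of $y$, and no marked one has $nt-t_j$ within $w_n$ of $y$.
\end{itemize}
On this event $G^n(t)=\#\{j\ge m:nd_j\le nt-t_j<y<nb_j\}$. Given $\F_m$ and the arrival times, this count is a sum of independent indicators. Each has mean $O(n^{-1/2})$, and the total mean is $gy^2/(2n)+o(1)$. So it is asymptotically Poisson.

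Service completions in the standard queue occur at $t_m+y$ plus the partial sums of those $v_j$, $j\ge m$, with $nb_j\wedge nd_j>y$. These sums form a renewal process independent of $\F_m$ and of the count above. In the ticket queue each completion occurs $z$ earlier. Thus $G^n(t)-\Delta^n(t)$ is the signed number of renewals between $nt$ and $nt+z$. Since $nt-t_m-y\to\infty$, the renewal theorem gives the limit $N(D(t))$. This includes the lattice case, because $z$ is then a multiple of the span.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Work on $\{\tau>nt,\ M_\tau\le M\}$. A customer counted in exactly one system at time $s$ is of one of three kinds.

First, the customer may be discordant, or an initial customer who reneges. The number of these is tight.

Second, the customer may be a later arrival who has abandoned a ticket. Such customers are marked and lie among $2K\rn$ consecutive indices. The probability that some such run contains $r$ marked customers is at most $c\rn\,c^r/r!$. This vanishes for $r=\lceil(\frac12+\epsilon)\log n/\log\log n\rceil$.

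Third, the customer may be served in both systems with $|e_j^S-s|\le M$. If there are more than $r$ of these, then $r$ consecutive service times in the standard queue sum to at most $2M$. Those service times are i.i.d., so for any $h>0$ this has probability at most $cn\,e^{2Mh}(\E e^{-hv})^r$. The bound vanishes for $r=\lceil\epsilon\log n\rceil$ and large $h$, since $v>0$. If $\Prob(v\le x)=O(x^a)$, then $\E e^{-hv}\le ch^{-a}$, and it vanishes for $h=r=\lceil(\frac1a+\epsilon)\log n/\log\log n\rceil$. Both upper bounds follow.

Now let $g>0$. With probability close to one there is no discordant customer in a short initial period, and then $\Delta^n=G^n$ there. For small $\eta$, again with probability close to one, $V_j^T>\eta\rn$ throughout one of finitely many fixed ranges of $cn$ indices in that period. Cut each range into blocks of $\lfloor\eta\rn/4\rfloor$ customers. In each block count those with $nd_j\le\eta\rn/4$ and $nb_j>K\rn$. These counts are independent binomials with means bounded away from $0$ and $\infty$, and each range has order $\rn$ of them. So w.h.p.\ every range has a count above $(\frac12-\epsilon)\log n/\log\log n$. In the range where $V_j^T>\eta\rn$, all the counted tickets of a block are abandoned and unresolved $\eta\rn/4$ time units after the block's last arrival. This proves the lower bound.

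Finally let $fg>0$. Choose integers $r_n\ge2\epsilon_n\log n$ with $\log n/\log\log n\ll r_n\ll\log n$. Since $n^{-1/(2r_n)}\to0$, there is a bounded service distribution with mean one and $\Prob(v\le r_n^{-2})\ge2n^{-1/(2r_n)}$ for large $n$. With positive probability, $D$ exceeds some $\epsilon>0$ on some fixed subinterval of $(0,t)$. Among the corresponding arrivals there is w.h.p.\ a run of $r_n$ unmarked customers with $v_j\le r_n^{-2}$, because each of order $n/r_n$ disjoint trials succeeds with probability at least $n^{-1/2}$. The whole run leaves the ticket queue before any of it leaves the standard queue. At that moment $\Delta^n\le-r_n+O(\log n/\log\log n)$, by the bounds on the first two kinds.
\end{proof}

\subsection{The steady state}
Assume $g>0$, and put $\Theta(x)=x\min(x/n,1)$. Call a sequence $Z_n$ \emph{asymptotically uniformly integrable} (a.u.i.) if $\lim_K\limsup_n\E[|Z_n|;|Z_n|>K]=0$. The next two results are proved in the Appendix. They concern the customer-stationary version of the pair of systems. We omit the index $0$.

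\begin{lemma}\label{lem:steady}
For large $n$, the arrivals that find both systems empty are positive recurrent, aperiodic regeneration points. Let $\nu\ge0$ be the first of them in the stationary version. Then $\nu/n$ is tight, $\Theta(V^\alpha)$ is a.u.i., and $\E[V^*;V^*>\epsilon n]\to0$ for every $\epsilon>0$.
\end{lemma}

\begin{proposition}\label{prop:ui}
If $F_b$ and $F_d$ are continuously differentiable near zero, then $D$, $\Delta$ and $np$ are a.u.i., and $\E[p(1+V^*)]\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Let $\phi$ be bounded and continuous. By stationarity, $\E\phi(V/\rn,D)$ is the expected average over $0\le i<nt$. By Lemma \ref{lem:steady}, averaging over $\nu\le i<\nu+nt$ instead causes an error that is small for large $t$, uniformly in large $n$. From $\nu$ on, Theorem \ref{thm:main}(a) applies with an empty initial state. The limit $(X,D)$ started from $(0,0)$ couples with the stationary version at the first zero of the stationary ROU process. Letting $n\to\infty$ and then $t\to\infty$ proves the weak convergence.

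Next we compute $\E D_\infty$. By \eqref{eq:drift},
\[
\E[D(t)\mid X]=\frac{fg}2\int_{t_*}^te^{-\theta(t-s)}X(s)^2\,ds .
\]
Let $T_0$ be the hitting time of zero and $h(x)=\E_xe^{-\theta T_0}$. This is the bounded solution of $\frac{\sigma^2}2h''+(\beta-\theta x)h'=\theta h$ with $h(0)=1$. Differentiation shows that $h(x)=\varpi(0)\int_x^\infty\varpi/\varpi(x)$. By the Markov property,
\[
\E D_\infty=\frac{fg}{2\theta}\int_0^\infty x^2(1-h(x))\varpi(x)\,dx=\frac{fg}{2\theta}\Big(m_2-\frac{\varpi(0)m_3}3\Big)=\delta .
\]
Proposition \ref{prop:ui} now gives $\bar V_S-\bar V_T=\E D\to\delta$.

By Little's law and Lemma \ref{lem:steady},
\[
\bar G=\rho_n\E\Big[(1-F_b(Q^T/n))\int_0^{V^T}F_d(y/n)\,dy\Big]\to\gamma .
\]
Likewise $\bar Q_T-\bar Q_S=\rho_n\E[e^T-e^S]$. Here $e^T-e^S$ equals $-D$ for a customer served in both systems, and $V^T-nd$ for one who reneges in both. Discordant customers contribute $O(\E[p(1+V^*)])=o(1)$. The limit is therefore $\gamma-\delta$.

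We have $P^r_\alpha=\E[(1-F_b(Q^\alpha/n))F_d(V^\alpha/n)]$. On $\{V^*\le\epsilon n\}$, $n$ times the difference of the integrands for $T$ and $S$ is $-gD+o_\epsilon(1)(|D|+|\Delta|)$, where $o_\epsilon(1)\to0$ as $\epsilon\to0$. Also $n\Prob(V^*>\epsilon n)\to0$. Hence $n(P^r_T-P^r_S)\to-g\delta$.

Finally, the stationary sequence $n(p_i^+-p_i^-)-fg\Theta(V_i)/2+\theta D_i$ is a.u.i. Consider its average over $0\le i<nt$. The terms with $i<\nu$ contribute little in mean when $t$ is large. The remaining terms contribute $o(1)$, by Proposition \ref{prop:avg} and \eqref{eq:drift}. Thus $n\E\xi\to f\gamma-\theta\delta=\kappa$. Since $\E\xi=P^b_T+P^r_T-P^b_S-P^r_S$, the balking limit is $\kappa+g\delta=f(\gamma-\delta)$.
\end{proof}

\section{Numerical results}
We compare the limits with the simulations reported in the arXiv version of \cite{JP}. For $\beta=0$, $f=g$ and $\sigma^2=2$, Theorem \ref{thm:steady} gives
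\[
\gamma-\delta=\frac18+\frac1{6\pi}\approx0.178,\qquad \delta=\frac18-\frac1{6\pi}\approx0.072 ,
\]
whatever the common value of $f$ and $g$. At $\mu=100$, the four tables in that paper show queue length gaps of $0.16$, $0.17$, $0.16$ and $0.15$, although the queue lengths themselves range from about $5$ to $18$. Its Tables 3 and 4 show a workload gap of $0.06$ mean service times.

\section{Conclusions and extensions}
Over a bounded period in heavy traffic, the choice between tickets and a physical line changes the fate of only a tight number of customers. Theorem \ref{thm:main} gives the limit law of these events and the optimal uniform bound on the queue length gap, under the assumptions of the first order theorem. Our steady state results need $g>0$, and the convergence of means also uses continuous differentiability near zero. We have not determined whether the latter assumption can be removed. Systems with many servers, and systems in which calling an abandoned ticket takes time, are natural next cases.

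\section{Appendix}

\subsection{Proof of Proposition \ref{prop:avg}}
By Proposition \ref{prop:tight} we may work on $\{\tau>nt,\ M_\tau\le M\}$, where $\sum p_i$ is tight. For $i<\tau$ we have $p_i-p_i^+-p_i^-\le cp_i/\rn$, which gives the first assertion. Also
\[
p_i^+=(1+O(n^{-1/2}))\big[\Prob(Q_i^S<nb_i\le Q_i^T\mid\F_i)+\Prob(V_i^S<nd_i\le V_i^T\mid\F_i)\big].
\]
We treat $p_i^+$. The proof for $p_i^-$ is the same, with the endpoints of the intervals \eqref{eq:J} interchanged.

Let $y$ denote the value of $nb_i$ or $nd_i$. By \eqref{eq:key}, the levels $y\le\eta\rn$ contribute at most $c\eta M+o(1)$ in mean. By Lemma \ref{lem:occ}, so do the terms $r^+/n$ with $V_i\le\eta\rn$. It therefore suffices to treat $y\in\Y=(\eta\rn,K\rn]$ for fixed $\eta$. The index $\iota\in\{b,d\}$ distinguishes the two kinds of level.

\medskip\noindent\emph{Step 1: expressing discordance through an earlier workload.}
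Fix $L\ge5K$. Let $\ell=\lceil L\rn\rceil$, $m=i-\ell\ge1$ and $\W=\{m,\dots,i-1\}$. For $y\in\Y$ put $k=\lceil y\rceil$. Give $j\in\W$ the \emph{frozen} fate it would have if it found both queue length and workload equal to $y$. Thus $\bar\chi_j=1(nb_j\wedge nd_j>y)$ indicates frozen service. Define
\begin{gather*}
\Xi=\sum_{j\in\W}(a_{j+1}-\bar\chi_jv_j),\\
Z^T=\#\{j\in\W:i-j\le y,\ nd_j\le y<nb_j\},\qquad Z^S=\#\{j\in\W:i-j\le nd_j\le y<nb_j\}.
\end{gather*}
Let $\Sigma^\alpha$ be the total service time of the last $k-1-Z^\alpha$ customers in $\W$ with $\bar\chi_j=1$. Set
\begin{equation}\label{eq:J}
J_b(y,z)=\Xi+[\Sigma^T+z,\ \Sigma^S),\qquad J_d(y,z)=\Xi+[y+z,\ y).
\end{equation}
If the later half of $\W$ contains more than $n^{1/4}$ marked customers, take $J_b$ to be empty. Otherwise the $\Sigma^\alpha$ are well defined and involve only that half. The intervals are independent of $\F_m$, and their law does not depend on $m$.

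Let $R$ be the number of marked customers in $\W$. Let $\mathcal E$ be the event that at least one of the following occurs:
\begin{itemize}
\item $R>n^{1/4}$;
\item some $j\in\W$ has $|nb_j-y|$, $|nd_j-y|$ or $|nd_j-(i-j)|$ at most $3w_n$;
\item some marked $j\in\W$ has $|i-j-y|\le3w_n$.
\end{itemize}
By \eqref{eq:diff}, $\Prob(\mathcal E)\to0$ uniformly in $y$. Also $\E R^2=O(1)$ and $\Prob(R>n^{1/4})=o(1/n)$.

Suppose that $i<\tau$, that $\W$ contains no discordant customer, and that $|V_m-y|\le w_n$. The last condition is necessary for $y$ to separate the $Q_i^\alpha$ or the $V_i^\alpha$. Then all $V_j^\alpha,Q_j^\alpha$ with $m\le j\le i$ are within $2w_n$ of $y$. So no server idles, $D_i=D_m$, and customers before $m$ have left by $t_i$.

Outside $\mathcal E$ the frozen fates are the true ones. Hence $V_i=V_m-\Xi$, and $Z^\alpha$ is the number of reneging customers counted in $Q_i^\alpha$. The $r$th last served customer is counted exactly when $V_i^\alpha$ is at least the total service time of the last $r-1$. So $Q_i^\alpha\ge y$ if and only if $V_i^\alpha\ge\Sigma^\alpha$. Consequently
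\begin{equation}\label{eq:equiv}
\begin{aligned}
Q_i^S<y\le Q_i^T&\iff V_m\in J_b(y,D_m),\\
V_i^S<y\le V_i^T&\iff V_m\in J_d(y,D_m).
\end{aligned}
\end{equation}

On $\mathcal E\cap\{R\le n^{1/4}\}$, \eqref{eq:equiv} still holds if $\Xi$, $Z^\alpha$ and $\Sigma^\alpha$ are computed from the true fates and exit times. Let $\Upsilon$ be the total service time of the marked customers in $\W$ and of the customers within $R$ places of $i-k+1$. The true and frozen versions of $\Xi$ are both within $\Upsilon$ of $\sum_{\W}(a_{j+1}-v_j)$. Both versions of $\Sigma^\alpha$ are within $\Upsilon$ of $\sum_{j=i-k+1}^{i-1}v_j$. So either side of an equivalence in \eqref{eq:equiv} confines $V_m$ to an interval of length $2M+4\Upsilon$ that is independent of $\F_m$. Given the $b_j$ and $d_j$, the mean of $\Upsilon$ is at most $3R+1$. By Lemma \ref{lem:occ}, the expected number of $i$ for which \eqref{eq:equiv} fails is at most
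\[
c\rn\,\E[M+R;\mathcal E]+o(1)=o(\rn).
\]
The set $\Y$ has mass $O(n^{-1/2})$ under $F_\iota(dy/n)$, so these failures are negligible.

Define
\[
\bar p_m=1(m<\tau,M_m\le M)\sum_\iota\int_\Y1\big(V_m\in J_\iota(y,D_m),\ |V_m-y|\le w_n\big)\,F_\iota(dy/n).
\]
Like $p_i$, this is uniformly $o(n^{-1/2})$. We may therefore ignore the first and last $\ell$ indices, and the at most $M\ell$ windows that contain a discordant customer. So the partial sums of $p_i^+$, restricted to levels in $\Y$, and those of $\bar p_m$ differ by a uniformly vanishing amount.

On $\{m<\tau,M_m\le M\}$ we have $\E[\bar p_m\mid\F_m]=\psi_{D_m}(V_m)$, where
\[
\psi_z(x)=\sum_\iota\int_\Y\Prob(x\in J_\iota(y,z))\,1(|x-y|\le w_n)\,F_\iota(dy/n).
\]
This function is nonincreasing in $z$, and $\|\psi_{-M}\|=O(n^{-1/2})$. Hence $\sum_m\E\bar p_m=O(1)$ by Lemma \ref{lem:occ}. Along each residue class modulo $\ell$, the variables $\bar p_m-\E[\bar p_m\mid\F_m]$ are martingale differences. By the Doob and Cauchy--Schwarz inequalities, their largest absolute partial sum over all $m$ has mean at most $2(\ell\sum_m\E\bar p_m^2)^{1/2}=o(1)$.

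We may thus replace $p_i^+$ by $\psi_{D_m}(V_m)$. This holds for every fixed $L$, and therefore also for some sequence $L=L_n\to\infty$ with $L_n\le\log n$. We use that sequence from now on.

\medskip\noindent\emph{Step 2: the size of $\psi_z$.}
Fix $z\in H$. We check the hypotheses of Lemma \ref{lem:cancel} for
\begin{equation}\label{eq:psi}
\psi_z(x)-n^{-1}r^+(x/\rn,z)\,1_\Y(x).
\end{equation}
All estimates are uniform in $y\in\Y$.

The difference $Z^T-Z^S$ counts the $j$ with $nd_j<i-j\le y<nb_j$. It is a sum of independent indicators with means $O(n^{-1/2})$ and total mean $gy^2/(2n)+o(1)$. The difference $\Sigma^S-\Sigma^T$ is a sum of that many independent service times. So the lengths $|J_\iota(y,z)|$ lie in $H$, have bounded second moments, and satisfy
\[
f\,\E|J_b(y,z)|+g\,\E|J_d(y,z)|=r^+(y/\rn,z)+o(1).
\]
This gives (i).

The endpoints of $J_\iota$ differ from $y$ by order $\sqrt\ell=o(w_n)$ in probability. Hence the factor $1(|x-y|\le w_n)$ changes the function $x\mapsto\Prob(x\in J_\iota)$ by $o(1)$ in norm. Intervals of length $2w_n$ have mass $o(n^{-1/2})$, so, uniformly in $x$,
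\[
\int_0^x\psi_z=\sum_\iota\int_{\Y\cap[0,x]}\E|J_\iota(y,z)|\,F_\iota(dy/n)+o(n^{-1/2}).
\]
Each $\E|J_\iota(y,z)|$ is uniformly close to a continuous function of $y/\rn$. So (iii) follows from \eqref{eq:diff}.

\medskip\noindent\emph{Step 3: the smoothness of $\psi_z$.}
The second term of \eqref{eq:psi} satisfies (ii) by uniform continuity. For the first, let $\Xi_1$ be the sum of $\bar\chi_jv_j$ over the earlier half of $\W$. Then $J_\iota=J'-\Xi_1$, where $J'$ is independent of $\Xi_1$. For bounded, compactly supported functions, write $\phi\approx\phi'$ if
\[
\|\E\phi(\cdot+\Xi_1)-\E\phi'(\cdot+\Xi_1)\|\to0\quad\text{uniformly in }y\in\Y .
\]
Condition on $J'$ and truncate its length. It then suffices to prove, for fixed $h$ and $A$, that
\begin{equation}\label{eq:shift}
1_{[0,\lambda)}(\cdot+h)\approx1_{[0,\lambda)}\quad\text{uniformly in }\lambda\in H\cap[0,A].
\end{equation}

Let $s$ belong to the support of $v$, and let $\epsilon>0$. Condition on the set $\mathcal S$ of those $j$ in the earlier half for which $\bar\chi_j=0$ or $|v_j-s|\le\epsilon$, and on the service times outside $\mathcal S$. The number of $j\in\mathcal S$ with $\bar\chi_j=1$ is then binomial. Since $\theta\eta>0$, the probability $\Prob(\bar\chi_j=0)$ is of exact order $n^{-1/2}$. So this binomial has variance of order $L_n\to\infty$, w.h.p., and shifting it by one changes its law by $o(1)$ in total variation. Hence two copies of $\Xi_1$ can be coupled so that their difference is within $\epsilon$ of $s$, w.h.p.

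It follows that $\phi(\cdot+s)\approx\phi$ for every compactly supported Lipschitz $\phi$. The set of $s$ with this property is a closed group, so it contains $H$.

If $H$ is a lattice, we can take $\epsilon=0$, and the conclusion holds for all bounded, compactly supported Borel $\phi$. The difference of the two sides of \eqref{eq:shift} is $\phi-\phi(\cdot-\lambda)$ with $\phi=1_{[-h,\infty)}-1_{[0,\infty)}$. There are finitely many $\lambda$, so \eqref{eq:shift} follows.

If $H=\R$, choose a Lipschitz function with $1_{[-\epsilon,\epsilon]}\le\phi_\epsilon\le1_{(-2\epsilon,2\epsilon)}$. Averaging $\lceil1/\epsilon\rceil$ adjacent translates with disjoint supports shows that $\limsup_n\|\E\phi_\epsilon(\cdot+\Xi_1)\|\le c\epsilon$. Each $1_{[0,\lambda)}$ with $\lambda\le A$ differs from one of finitely many Lipschitz functions by at most a sum of two translates of $\phi_\epsilon$. Letting $\epsilon\to0$ proves \eqref{eq:shift}.

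\medskip\noindent\emph{Step 4: conclusion.}
By Lemma \ref{lem:cancel}, the partial sums of \eqref{eq:psi} along $(V_m)$ vanish uniformly, for each $z\in H$. Both terms of \eqref{eq:psi} are monotone in $z$, and $r^+$ is Lipschitz in $z$. So the convergence is uniform over $z\in H\cap[-M,M]$. Both terms are zero when $V_m\le\eta\rn/2$. By Lemma \ref{lem:reset}, the other indices are covered by a tight number of intervals on which $D_m$ is a constant in $H$. We may therefore substitute $z=D_m$. Let $\eta\to0$, and then $M,K\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:steady}}
Since $g>0$, we have $F_d(x)\ge c\min(x,1)$. So in either system the increment $\zeta=\chi^\alpha v-a_1$ has conditional mean at most $-c\min(V^\alpha/n,1)$ when $V^\alpha\ge K_0\rn$, for a suitable $K_0$. For $K\ge K_0$ let $\phi(x)=((x-K\rn)^+)^2$. With $\bar\zeta=v+2u$ independent of $\F_0$,
\begin{equation}\label{eq:lyap}
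\E[\phi(V_1^\alpha)-\phi(V^\alpha)\mid\F_0]\le-c\,\Theta(V^\alpha)1(V^\alpha>2K\rn)+\E[\bar\zeta^2;V^\alpha+v>K\rn\mid\F_0].
\end{equation}
By Foster's criterion, the pair of workloads returns to a bounded set in finite mean time. For some $h>0$ and large $n$ we have $\Prob(a_{i+1}-v_i>h)>0$. A bounded run of such customers empties both systems, whatever their fates. This gives positive recurrence and aperiodicity.

Summing \eqref{eq:lyap} over a long run and using the ergodic theorem gives
\[
\E[\Theta(V^\alpha);V^\alpha>2K\rn]\le c\,\E[\bar\zeta^2;V^\alpha+v>K\rn].
\]
Taking $K=K_0$ shows that $\E\Theta(V^\alpha)=O(1)$. The right side is then at most $c/K^2+o(1)$, so $\Theta(V^\alpha)$ is a.u.i. In particular $\E[V^\alpha;V^\alpha>\epsilon n]\to0$. By \eqref{eq:Qk},
\[
\Prob(Q^\alpha\ge k)\le\Prob(V^\alpha+v\ge k/2)+e^{-ck}.
\]
So $\E[V^*;V^*>\epsilon n]\to0$, and $V^*/\rn$ is tight.

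From a state with $V^*\le K\rn$, both workloads are dominated by that of a queue without losses. By the central limit theorem, that queue empties within $n$ arrivals with probability at least some $c_K>0$. Examine the arrivals $0,n,\dots,(r-1)n$, rounding $n$ up if necessary. By Markov's inequality, at least half of them have $V^*\le K\rn$, except with probability $2\Prob(V^*>K\rn)$. Therefore
\[
\Prob(\nu>r\lceil n\rceil)\le2\Prob(V^*>K\rn)+(1-c_K)^{r/2},
\]
and $\nu/n$ is tight. \qed

\subsection{Proof of Proposition \ref{prop:ui}}
Decrease $h_0$ so that $F_b(h_0)\le\frac12$ and $F_d'\ge g/2$ on $[0,h_0]$. Let $A_n=1+\E|D|+\E|\Delta|$, which is finite. On $\{V^*\le h_0n\}$ we have $np\le c(|D|+|\Delta|)$. Splitting at $V^*=\epsilon n$ and using Lemma \ref{lem:steady} gives
\begin{equation}\label{eq:An}
n\E p\le cA_n,\qquad \E[p(1+V^*)]=o(A_n).
\end{equation}
We use two facts repeatedly. By stationarity, the mean number of earlier customers related in a given way to customer $0$ equals the mean number of later customers to whom $0$ is so related. Also, a currently known interval of length $x$ contains at most $c(1+x)$ future arrivals in conditional mean.

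\medskip\noindent\emph{Step 1: the queue length gap.}
These facts give $\E|\Delta|\le c(1+\E|e^S-e^T|)$. The difference $|e^S-e^T|$ equals $|D|$ for a concordant served customer. It is at most $V^T$ for a concordant reneging customer, and at most $V^*+v$ for a discordant one. Since $xF_d(x/n)\le c\Theta(x)$, \eqref{eq:An} yields
\begin{equation}\label{eq:AD}
A_n\le c(1+\E|D|).
\end{equation}

Let $Z$ be the number of reneging customers counted in $Q^T$. Let $Z'$ count the discordant customers counted in either queue, together with the concordant served customers $j$ who are counted in exactly one queue and have $D_jD_0<0$. A concordant served customer can be counted in the ticket queue alone only if $D_j<0$, and in the standard queue alone only if $D_j>0$. Hence
\begin{equation}\label{eq:sign}
(\Delta\operatorname{sgn}D)^+\le Z+Z' .
\end{equation}

The variable $Z$ is a.u.i. Customers with $V_j^T>K\rn$ contribute at most $c\,\E[\Theta(V^T);V^T>K\rn]$ to its mean. The others satisfy $nd_j\le K\rn$ and $t_0-t_j\le K\rn$, and the number of such $j$ has bounded second moment.

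We claim that $\E Z'=o(A_n)$. The discordant customers contribute at most $c\,\E[p(1+V^*)]$. For the others, suppose that customer $0$ is served in both systems and $D_0>0$; the case $D_0<0$ is symmetric. Let $\nu'$ be the first $i>0$ with $D_i<0$. We must count the $i\ge\nu'$ with $e_0^T<t_i\le e_0^S$, so we may assume $t_{\nu'}\le e_0^S$. The ticket server cannot idle before $e_0^T$. The change of sign therefore requires at least one discordant customer in $(0,\nu')$, and discordant work of at least $e_0^S-\max(t_{\nu'},e_0^T)$. So the conditional mean of the count, given $\F_{\nu'}$, is at most
\[
c\sum_{k>0}(1+v_k)\,1(k\text{ discordant},\ t_k\le e_0^S\vee e_0^T).
\]
By stationarity, this sum has mean at most $c\,\E[p(Q^S+Q^T)]=o(A_n)$. The claim follows.

\medskip\noindent\emph{Step 2: the workload gap.}
Call the jump $\xi v$ \emph{inward} if $\xi D<0$, and \emph{outward} if $\xi\ne0$ and it is not inward. On $\{V^*\le h_0n,\ D\ne0\}$, reneging produces an inward jump with conditional probability at least $g|D|/(4n)$. An outward jump can only be caused by balking, and has conditional probability at most $c(\Delta\operatorname{sgn}D)^+/n$.

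Let $\phi(x)=(|x|-K)^+$ and $\epsilon_K=\E(v-K/2)^+$, with $K$ so large that $\E(v\wedge K)\ge\frac12$. An inward jump changes $\phi(D)$ in mean by at most $\epsilon_K-\frac121(|D|>2K)$. An outward jump changes it in mean by at most $\epsilon_K+1(|D|>K/2)$. Idleness cannot increase it. Since $\E\phi(D_1)=\E\phi(D_0)<\infty$, Lemma \ref{lem:steady} and \eqref{eq:An}--\eqref{eq:sign} give
\[
\E[|D|;|D|>2K]\le c(\epsilon_K+o(1))(1+\E|D|)+c\,\E[Z;|D|>K/2],
\]
with $c$ independent of $K$. Fixing a large $K$ shows that $\E|D|=O(1)$. Then $\Prob(|D|>K/2)\le c/K$, and letting $K\to\infty$ shows that $D$ is a.u.i. Now $A_n=O(1)$, so \eqref{eq:An} gives $\E[p(1+V^*)]\to0$, and $\E Z'\to0$.

\medskip\noindent\emph{Step 3: conclusion.}
Besides $Z+Z'$, only concordant served customers contribute to $|\Delta|$. Those with $|D_j|>K$ contribute at most $c\,\E[1+|D|;|D|>K]$ in mean. The others have $|e_j^S-t_0|\le K$. By stationarity, the second moment of their number is at most
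\[
2\,\E\big[\#\{i>0:|t_i-e_0^S|\le K\}\cdot\#\{k\ge0:\chi_k^S=1,\ e_k^S\le e_0^S+2K\};\ \chi_0^S=1\big].
\]
Each factor is dominated by one plus a renewal count over an interval of length $2K$. So this expectation is bounded, by the Cauchy--Schwarz inequality, and $\Delta$ is a.u.i. Finally, $np\le c(|D|+|\Delta|)+n1(V^*>h_0n)$ is a.u.i. as well. \qed

\end{document}
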